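\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nS}{\overline{S}}

\title{A Short Deterministic Algorithm for Finding\\
Another Maximum Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a maximum common independent set, of size $r$, of two matroids on
$n$ elements.  Watanabe showed that one can find a second such set, or
establish that there is none, with $\widetilde O(n\sqrt r)$ expected
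independence queries by a Las Vegas algorithm and with
$\widetilde O(nr^{2/3})$ queries deterministically.  We give a short,
self-contained proof of both bounds through a single deterministic algorithm
that makes $O(n\sqrt r\log^2(r+1))$ queries.  It repeatedly sorts a subgraph
of the exchange graph by depth-first search and deletes a prefix of the
resulting order.  The subgraph is chosen by the minimum-load rule of Blikstad,
van den Brand, Mukhopadhyay, and Nanongkai, for which we prove a sharper bound
by a charging argument.
\end{abstract}

\section{Introduction}

\paragraph{Problem and motivation.}
Once an instance of Matroid Intersection has been solved, it is natural to ask
whether the solution is the only one.  In \emph{Another Matroid Intersection},
the input consists of independence oracles for matroids $\M_1=(V,\I_1)$ and
$\M_2=(V,\I_2)$, together with a largest set $S\in\I_1\cap\I_2$.  The output
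is \emph{another solution}, that is, a set $T\in\I_1\cap\I_2$ with $|T|=|S|$
and $T\ne S$, or the answer that none exists.  Put $n\coloneqq|V|$,
$r\coloneqq|S|$, and $\nS\coloneqq V\setminus S$.

The problem comes down to finding a directed cycle in the exchange graph of
$S$, and testing every possible arc costs $O(nr)$ queries.
Watanabe~\cite[Theorem~1.1]{Watanabe26} lowered this to
$\widetilde O(n\sqrt r)$ expected queries with randomization and to
$\widetilde O(nr^{2/3})$ without it.\footnote{The notation $\widetilde O$
hides powers of $\log n$.}  That proof deletes sources one at a time, as in
Kahn's algorithm~\cite{Kahn62}, and detects them with four data structures: a
randomized and a deterministic one for each of $S$ and $\nS$.  Our aim is a
simpler proof of this theorem.

\paragraph{Related work and alternative approaches.}
Chakrabarty, Lee, Sidford, Singla, and Wong~\cite{CLS19} and
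Nguy{\^e}n~\cite{Nguyen19} observed that a neighbor of a vertex in $\nS$ can
be found by binary search.  Blikstad, van den Brand, Mukhopadhyay, and
Nanongkai~\cite{BBMN21} built a subquadratic augmenting-path algorithm on this
observation, and we borrow two of their ideas.  The first is to split $\nS$
into heavy and light vertices and to run a graph search that uses the stored
arcs of the light ones, as in their reverse breadth-first search.  The second
is to certify heaviness by neighbors of minimum load
\cite[Sec.~5.2]{BBMN21}, a rule that also appears in
\cite[Sec.~5.1]{Watanabe26}.  For degree threshold $h$, they bound the cost of
deterministic categorization by $O(n\sqrt{rh}\log r)$ queries.

Replacing deleted certificates is a form of reassigning jobs when machines
fail.  Bhattacharya, Saranurak, and Sukprasert~\cite{BSS22} and Fine, Kaplan,
and Stemmer~\cite{FKS25} analyze randomized rules for that task.  Our analysis
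of the minimum-load rule compares consecutive load levels, in the spirit of
Azar, Naor, and Rom's analysis of greedy online assignment~\cite{ANR95}, and
selects a level by the standard ball-growing argument.

\paragraph{Our results.}
One algorithm gives both parts of Watanabe's theorem and improves the second.

\begin{theorem}\label{thm:main}
Another Matroid Intersection can be solved deterministically with
$O(n\sqrt r\log^2(r+1))$ independence queries.  In particular,
\begin{enumerate}
    \item $\widetilde O(n\sqrt r)$ expected queries suffice for a Las Vegas
    algorithm; and
    \item $\widetilde O(nr^{2/3})$ queries suffice for a deterministic
    algorithm.
\end{enumerate}
\end{theorem}

Each vertex of $\nS$ stores $h\approx\sqrt r$ of its in-neighbors, or all of
them if it has fewer.  We ignore the other arcs entering $\nS$.  In what
remains, depth-first search costs only $\widetilde O(n)$ queries and yields a
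cycle or a topological order.  In the latter case, consider the first vertex
that stores $h$ in-neighbors.  Nothing before it lies on a cycle of the
exchange graph, and at least $h$ elements of $S$ come before it.  We delete
this prefix and repeat, at most $r/h$ times.  It remains to count the
in-neighbors that are ever stored, and we show that there are only
$\widetilde O(nh)$ if each is chosen to have minimum load.

Indegrees in $S$ are never examined, so we need neither the collective
classifier nor the capacity-saturation structure of~\cite{Watanabe26}.
Sampling, concentration bounds, and the conversion to a Las Vegas algorithm
also disappear.  The proof assumes only elementary facts about matroids.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:reduction} reprove the known reduction
to cycle detection.  Section~\ref{sec:deterministic} contains the new argument
and proves Theorem~\ref{thm:main}.  Section~\ref{sec:enumeration} notes a
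consequence for enumeration.

%----------------------------------------------------------------

\section{Preliminaries}\label{sec:prelim}

We abbreviate $A\cup\{e\}$ to $A+e$ and $A\setminus\{e\}$ to $A-e$.  In a
matroid, subsets of independent sets are independent, and an independent set
can be \emph{augmented} by some new element of any larger independent set.  A
set \emph{spans} an element if adding that element does not raise its rank.  A
set that spans every element of $A$ has rank at least that of $A$.

If $r=0$, then $S=\emptyset$ is the only solution and no query is needed.  We
therefore assume $r\ge1$ and set
\[
    L\coloneqq\lfloor\log_2r\rfloor+1,
    \qquad\text{so that}\qquad
    r<2^L
    \quad\text{and}\quad
    \sum_{k=1}^r\frac1k\le L.
\]

\begin{definition}[Exchange graph]
As in~\cite{Watanabe26}, the elements of $\nS$ are \emph{rows} and those of
$S$ are \emph{columns}.  The directed bipartite graph $D_S$ has vertex set
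$V$.  For a row $p$ and a column $q$, it has the arc $(q,p)$ when
$S-q+p\in\I_1$, and the arc $(p,q)$ when $S-q+p\in\I_2$.
\end{definition}

\paragraph{Independence-oracle access.}
All our queries are made through the following operation, which we call a
\emph{search}.

\begin{lemma}[Neighbor search~\cite{CLS19,Nguyen19}]\label{lem:search}
Given a row $p$ and an ordered list of distinct columns, $L$ queries suffice
to find the first in-neighbor of $p$ in the list or to learn that there is
none.  The same holds for out-neighbors.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$ and nonempty $Q\subseteq S$, we have
\begin{equation}\label{eq:subset}
    (S\setminus Q)+p\in\I_i
    \iff
    S-q+p\in\I_i\text{ for some }q\in Q.
\end{equation}
From right to left, pass to a subset.  From left to right, augment
$(S\setminus Q)+p$ from $S$ until it has $r$ elements.  Thus one query tells
whether a prefix of the list contains a neighbor of the required kind.  Binary
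search distinguishes the at most $r+1\le2^L$ possible answers.
\end{proof}

%----------------------------------------------------------------

\section{Reduction to cycle detection}\label{sec:reduction}

Cycles are directed and may have length two.  A \emph{chord} of a cycle $C$ is
an arc of $D_S$ that joins two vertices of $C$ but is not an arc of $C$.  The
next two lemmas correspond to statements in~\cite[Sec.~3]{Watanabe26}.  We
derive the first directly from~\eqref{eq:subset}; the second uses the same
shortcutting as~\cite{BBMN21,Watanabe26}.

\begin{lemma}\label{lem:criterion}
If another solution exists, then $D_S$ has a cycle.  If $C$ is a chordless
cycle of $D_S$, then $S\mathbin{\triangle}V(C)$ is another solution.
\end{lemma}

\begin{proof}
Let $T$ be another solution.  Each $p\in T\setminus S$ satisfies
$(S\cap T)+p\in\I_1$, so by~\eqref{eq:subset} it has an in-neighbor in
$S\setminus T$.  Each $q\in S\setminus T$ has an in-neighbor in
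$T\setminus S$, obtained by augmenting $S-q$ from $T$ in $\M_2$.  Walking
backward inside $S\mathbin{\triangle}T$ therefore produces a cycle.

Now let $C$ be chordless, and put $X\coloneqq V(C)\cap S$ and
$T\coloneqq S\mathbin{\triangle}V(C)$.  Then $|T|=r$ and $T\ne S$.  If
$|X|=1$, the two arcs of $C$ say that $T\in\I_1\cap\I_2$.  Otherwise fix
$i\in\{1,2\}$.  For $q\in X$, let $p$ be its successor on $C$ if $i=1$ and its
predecessor if $i=2$.  As $C$ has no chord, $q$ is the only $x\in X$ with
$S-x+p\in\I_i$.  Applying~\eqref{eq:subset} to $X$ and to $X-q$ gives
\[
    (S\setminus X)+p\in\I_i
    \qquad\text{and}\qquad
    (S\setminus X)+p+q\notin\I_i.
\]
Hence the subset $(S\setminus X)+p$ of $T$ spans $q$ in $\M_i$.  It follows
that $T$ spans all of $S$, so $T$ has rank $r=|T|$ and belongs to $\I_i$.
\end{proof}

\begin{lemma}\label{lem:shorten}
Any given cycle of $D_S$ can be turned into a chordless one with $O(n)$
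searches.
\end{lemma}

\begin{proof}
Take the rows in turn.  While the present row $p$ is on the current cycle,
search the columns of that cycle for an in-neighbor of $p$ other than its
predecessor, and for an out-neighbor other than its successor.  If this
reveals a chord $(u,v)$, pass to the shorter cycle formed by $(u,v)$ and the
segment from $v$ to $u$.  If not, go to the next row: $p$ has only one
in-neighbor and one out-neighbor on the cycle, so it meets no chord of this or
any later cycle.  Every arc meets a row, so the final cycle is chordless.
Each pair of searches shortens the cycle or disposes of a row.
\end{proof}

%----------------------------------------------------------------

\section{Deterministic algorithm}\label{sec:deterministic}

Fix an integer $h\ge1$.  Algorithm~\ref{alg:main} keeps a shrinking set $U$ of
\emph{active} vertices.  Each active row $p$ stores a set $W(p)$ of at most
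$h$ active in-neighbors, its \emph{witnesses}, and is \emph{heavy} if
$|W(p)|=h$.  The \emph{load} $\lambda(q)$ of a column $q$ is the number of
times it has been picked as a witness so far.  Let $H$ be the subgraph of
$D_S[U]$ with vertex set $U$ that consists of
\begin{itemize}
    \item all arcs of $D_S[U]$ that leave a row, and
    \item the arcs $(q,p)$ for which $p$ is an active row and $q\in W(p)$.
\end{itemize}
Only the arcs of the second kind are stored.  One iteration of the outer loop
is a \emph{phase}.

\begin{algorithm}[H]
\caption{Cycle detection in $D_S$}\label{alg:main}
$U\gets V$; $W(p)\gets\emptyset$ for all rows $p$;
$\lambda(q)\gets0$ for all columns $q$\;
\While{true}{
    \ForEach{row $p\in U$}{
        \While{$|W(p)|<h$ and $p$ has an in-neighbor in $U\setminus W(p)$}{
            pick such an in-neighbor $q$ of minimum load\;
            $W(p)\gets W(p)+q$ and $\lambda(q)\gets\lambda(q)+1$\;
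        }
    }
    find a cycle or a topological order of $H$\;
    \lIf{a cycle is found}{\Return that cycle}
    \lIf{no active row is heavy}{\Return ``acyclic''}
    delete all vertices that precede the first heavy row, both from $U$ and
    from every $W(p)$\;
}
\end{algorithm}

\subsection{Correctness and the cost of a phase}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns a correct answer after at most $r/h+1$
phases.
\end{lemma}

\begin{proof}
Once the picks of a phase are made, an active row that is not heavy has all
its active in-neighbors as witnesses.  So every arc of $D_S[U]$ missing from
$H$ enters a heavy row.  Suppose that a topological order of $H$ is found.
The earliest vertex of any cycle of $D_S[U]$ is entered by a backward arc,
which is missing from $H$, and so this vertex is a heavy row.  Consequently no
vertex of a cycle is ever deleted, and the answer ``acyclic'' is correct.  A
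returned cycle of $H$ is a cycle of $D_S$.

The $h$ witnesses of the first heavy row precede it in the order.  Hence every
phase that does not return deletes at least $h$ of the $r$ columns.
\end{proof}

\begin{lemma}\label{lem:phase}
A phase can be carried out with one search per pick and $O(n)$ further
searches.
\end{lemma}

\begin{proof}
For a row $p$ with $|W(p)|<h$, list the active columns outside $W(p)$ by
nondecreasing load.  One search then either supplies the next pick or ends the
loop for $p$.

To process $H$, run depth-first search, calling a vertex \emph{finished} once
it has been popped from the stack.  When the stack is empty, push any
unfinished vertex, and stop if there is none.  Otherwise look for an
unfinished out-neighbor $w$ in $H$ of the top vertex $v$.  This takes one
search if $v$ is a row, and no query if $v$ is a column.  If there is no such
$w$, pop $v$.  If $w$ is on the stack, it closes a cycle and we stop.  In the
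remaining case, push $w$.  Each vertex is pushed and popped at most once, so
there are $O(n)$ searches.  A vertex finishes only after all its
out-neighbors, so if no cycle is found, the reverse finishing order is
topological.
\end{proof}

\subsection{Counting minimum-load witnesses}

At any one time the active columns have total load at most $nh$, so few of
them have a large load.  The next lemma says that nearly the same is true over
the whole execution.

\begin{lemma}\label{lem:load}
For every integer $d\ge1$, at most $2nh/d$ columns ever reach load $Ld$.
Consequently, the total number of picks is at most $3nhL^2$.
\end{lemma}

\begin{proof}
Give every row $h$ tokens.  When $p$ picks $q$, it places one of its free
tokens on top of a pile at $q$; it has one because $|W(p)|<h$.  The tokens on
$q$ stay there until $q$ is deleted, and then become free.  The pile on an
active column $q$ thus has height $\lambda(q)$.  We claim that the following
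holds at all times.
\begin{itemize}
    \item[$(*)$] If a token lies above $j$ others, then every column on which
    it will later be placed is active and already has load at least $j$.
\end{itemize}
Indeed, let $q'$ be such a column and $p$ the owner of the token.  A deleted
column is never picked, so $q'$ is active.  A row never picks the same column
twice, so $q'$ was a candidate when $p$ put the token in its present place.
At that moment $p$ chose a column of load $j$, so $\lambda(q')\ge j$.  Loads
never decrease, and $(*)$ follows.

For the analysis only, we mark columns and charge tokens as the algorithm
runs.  Whenever an unmarked column reaches load $Ld$, consider the nested sets
\[
    X_i\coloneqq
    \{q\in S\mid q\text{ is active and unmarked, and }\lambda(q)\ge id\},
    \qquad 0\le i\le L.
\]
Since $|X_0|\le r<2^L$ and $|X_L|\ge1$, some $i<L$ satisfies
$|X_i|\le2|X_{i+1}|$.  Mark all columns of $X_i$, including the one that has
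just reached load $Ld$, and charge the top $d$ tokens on each column of
$X_{i+1}$.  This charges at least $d/2$ tokens per newly marked column.

A token charged in this step now lies on a marked column, above at least $id$
other tokens.  By $(*)$, each column it visits later was marked earlier or
belongs to $X_i$.  So the token never again lies on an unmarked column, and is
never charged again.  There are at most $nh$ tokens, and hence at most $2nh/d$
columns are ever marked.  This proves the first assertion.

Let $\lambda_1\ge\dots\ge\lambda_r$ be the final loads.  We have
$\lfloor\lambda_k/L\rfloor\le2nh/k$ for every $k$.  This is trivial if the
left side is zero, and otherwise follows by taking
$d=\lfloor\lambda_k/L\rfloor$, since $k$ columns reach load $Ld$.  The number
of picks is therefore
\[
    \sum_{k=1}^r\lambda_k
    \le\sum_{k=1}^r L\left(\frac{2nh}{k}+1\right)
    \le2nhL^2+rL
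    \le3nhL^2.\qedhere
\]
\end{proof}

\subsection{Putting the bounds together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $h\coloneqq\lceil\sqrt r/L\rceil$.  If it
returns ``acyclic'', report that $S$ is unique.  Otherwise turn the returned
cycle into a chordless cycle $C$ and output $S\mathbin{\triangle}V(C)$.  The
answer is correct by Lemmas~\ref{lem:criterion} and~\ref{lem:correct}.  By
Lemmas~\ref{lem:shorten} and~\ref{lem:correct}--\ref{lem:load}, the number of
searches is
\[
    O\bigl(n(r/h+1)+nhL^2\bigr)=O(n\sqrt r\,L),
\]
where we used $L=O(\sqrt r)$.  Each search takes at most $L$ queries by
Lemma~\ref{lem:search}, for a total of $O(n\sqrt r\,L^2)$.  Item~1 follows
because a deterministic algorithm is also a Las Vegas algorithm, and item~2
because $\sqrt r\le r^{2/3}$.
\end{proof}

%----------------------------------------------------------------

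\section{Enumerating maximum common independent sets}\label{sec:enumeration}

Suppose that Another Matroid Intersection can be solved in polynomial space
with $\mathcal A(n,r)$ queries on instances with at most $n$ elements and
optimum at most $r$.  By~\cite[Theorem~6.1]{Watanabe26}, all maximum common
independent sets can then be listed from a given one, without repetition and
in polynomial space, with $O(\mathcal A(n,r))$ queries from each output to the
next output or to termination.  Our algorithm uses polynomial space, so this
reduction applies.

\begin{corollary}
Given one maximum common independent set, a deterministic polynomial-space
algorithm lists all of them with query delay $O(n\sqrt r\log^2(r+1))$.
\end{corollary}

%----------------------------------------------------------------

\end{document}
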